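# Logarithmic differentials and the first failure of the Minimal Resolution Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Eisenbud, Popescu, Schreyer and Walter showed that the Minimal Resolution Conjecture fails for $\gamma$ general points in $\mathbb P^r$ when $\gamma-r$ lies roughly between $\sqrt r$ and $\sqrt{2r}$. We prove a partial converse: in characteristic zero the conjecture holds for $1\le\gamma-r\le r^{1/4-o(1)}$. The previously published range was $1\le\gamma-r\le4$. The proof translates the problem into a vanishing theorem for symmetric differentials with simple poles along the Gale dual hyperplane arrangement. We also show that the Betti number responsible for the known counterexamples vanishes once $\gamma-r\ge2\sqrt{r+2}$.*

## 1 Introduction

Let $\Gamma$ be a general set of $\gamma\ge r+1$ points in $\mathbb P^r$, with homogeneous coordinate ring $S/I_\Gamma$ and graded Betti numbers
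$$\beta_{i,j}=\dim_k\operatorname{Tor}^S_i(S/I_\Gamma,k)_j .$$
The Minimal Resolution Conjecture (MRC) of Lorenzini [1993] asserts that $\beta_{i,j}\beta_{i+1,j}=0$ for all $i,j$, so that the Hilbert function determines these numbers.

The conjecture holds for $r\le4$, and for $\gamma\gg r$ (Hirschowitz-Simpson [1996]). For few points it holds when $\gamma\le r+4$ (Geramita-Lorenzini [1989], Cavaliere-Rossi-Valla [1991], Lorenzini [1993]). Eisenbud and Popescu [1999], who give the history, proved that it is false in general. Eisenbud, Popescu, Schreyer and Walter [2002] extended their result to all $r\ge6$, $r\ne9$, and
$$2+\sqrt{r+2}\ \le\ \gamma-r\ \le\ (3+\sqrt{8r+1})/2. \tag{1}$$
Writing $\gamma=r+s+2$, they showed that in this range $\beta_{r-s,r-s+2}$ is larger than predicted.

These results leave open whether the first failure occurs at a bounded value of $\gamma-r$. We show that it occurs only when $\gamma-r$ has reached a power of $r$.

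**Theorem 1.1** *Suppose that the ground field has characteristic zero, and let $\gamma=r+s+2$ with $s\ge2$. The Minimal Resolution Conjecture holds for a general set of $\gamma$ points in $\mathbb P^r$ whenever*
$$\frac{\gamma}{\log\gamma}\ \ge\ 10^6\,s^4\exp\big(4\sqrt{\log s}\,\big).$$
*In particular, for every $\varepsilon>0$ and all sufficiently large $r$, it holds for*
$$r+1\ \le\ \gamma\ \le\ r+r^{1/4-\varepsilon}.$$

Thus the least value of $\gamma-r$ at which the conjecture fails lies between $r^{1/4-o(1)}$ and $\sqrt r+O(1)$. At the other end of (1), Theorem 4.2 shows that $\beta_{r-s,r-s+2}=0$ for $\gamma-r\ge2\sqrt{r+2}$. For this Betti number, therefore, the upper bound in (1) is within a factor $\sqrt2$ of the truth.

One would like to know that the conjecture holds all the way up to $\gamma-r=\sqrt r-O(1)$. We do not prove this, and we find no counterexample in the remaining interval.

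The proof of Theorem 1.1 has three steps.

I. As in Eisenbud-Popescu [1999], we pass to the Gale transform of $\Gamma$. Following Dolgachev-Kapranov [1993], we regard it as an arrangement $A$ of $\gamma$ hyperplanes in $\mathbb P^s$. The conjecture follows if a certain bundle $\mathcal S^s_A(-2)$ of symmetric differentials has no higher cohomology.

II. We add the hyperplanes one at a time. Each new hyperplane kills a definite fraction of the remaining cohomology, up to an error controlled by the same problem in one dimension less. To see this we differentiate repeatedly with respect to the hyperplane. Differentiating a general condition is an idea that goes back to Terracini; see Ådlandsvik [1988] and Blomenhofer-Casarotti [2023] for related uses. We bound the contribution of the higher derivatives by tensoring with pure resolutions, which Eisenbud and Schreyer [2009] used to bound cohomology tables. This makes the fraction inverse polynomial in $s$.

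III. We run these inequalities in all dimensions at once. The cohomology decays exponentially in $\gamma$, and vanishes after $s^{4+o(1)}$ steps.

Section 2 proves the estimate of step II for an arbitrary vector bundle. Section 3 introduces the bundles $\mathcal S^p_A$ and proves the vanishing theorem. Section 4 returns to points.

**Notation:** The field $k$ has characteristic zero, and we may assume that it is algebraically closed. We write $h^q=\dim H^q$. If $\Lambda\subset\mathbb P^n$ is a linear subspace, then $\Omega$ on $\Lambda$ always means the restriction of $\Omega_{\mathbb P^n}$. Logarithms are natural.

## 2 Pure resolutions and general hyperplanes

Our first lemma limits how fast a quotient of a cohomology module can grow.

**Lemma 2.1** *Let $G$ be a vector bundle on $\mathbb P^m=\operatorname{Proj}R$, $m\ge0$. Let $0=t_0<t_1<\dots<t_m$ be integers with nondecreasing successive differences, and let $i,l\ge0$. If $N'\subset H^i(G)$ has codimension at most $\rho$, then $R_lN'\subset H^i(G(l))$ has codimension at most*
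$$\prod_{j=1}^m\Big(1+\frac l{t_j}\Big)\cdot\Big(\rho+\sum_{j=1}^m(mt_m)^j\,h^{i+j}(G(-t_j))\Big).$$

*Proof.* We may assume $l\ge1$. Every strictly increasing sequence of $m+2$ integers is the degree sequence of a pure resolution of an $R$-module of finite length (Eisenbud-Fløystad-Weyman [2011]; Eisenbud-Schreyer [2009, Theorem 0.1]). The sequence $(0,l,l+t_1,\dots,l+t_m)$ thus gives an exact complex
$$0\to\mathcal O(-t_m)^{b_{m+1}}\to\cdots\to\mathcal O(-t_1)^{b_2}\to\mathcal O^{b_1}\to\mathcal O(l)^{b_0}\to0.$$
By the formula of Herzog-Kühl [1984],
$$\frac{b_1}{b_0}=\prod_{j=1}^m\Big(1+\frac l{t_j}\Big),\qquad 
\frac{b_{j+1}}{b_1}=\frac l{l+t_j}\prod_{\substack{1\le v\le m\\ v\ne j}}\frac{t_v}{|t_v-t_j|}.$$
The factors with $v<j$ are at most $t_m$. Those with $v>j$ are at most $v/(v-j)$, because the differences are nondecreasing, so their product is at most $\binom mj$. Hence $b_{j+1}/b_1\le(mt_m)^j$.

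Tensor the complex with $G$ and split it into short exact sequences. We find that the cokernel of
$$H^i(G)^{b_1}\to H^i(G(l))^{b_0}$$
has dimension at most $\sum_jb_{j+1}h^{i+j}(G(-t_j))$. This map is a matrix of forms of degree $l$, so it carries $(N')^{b_1}$ into $(R_lN')^{b_0}$. Therefore
$$b_0\operatorname{codim}R_lN'\le b_1\rho+\sum_jb_{j+1}h^{i+j}(G(-t_j)).\qquad\blacksquare$$

Now let $L$ be a nonzero finite-dimensional vector space, and let $M$ be a graded $\operatorname{Sym}(L)$-module with finite-dimensional components. Set
$$Z=\ker(L\otimes M_{-1}\to M_0).$$
For $0\ne x\in L$ put $T=L/kx$ and $N_l=\ker(x:M_{l-1}\to M_l)$. Then $\bigoplus N_l$ is a $\operatorname{Sym}(T)$-module, and $x\otimes N_0\subset Z$.

**Lemma 2.2** *Let $\psi:Z\to Q$ be a linear map and let $x\in L$ be general. Set $N'=\{\nu\in N_0\mid\psi(x\otimes\nu)=0\}$. Let $Y_l\subset T\otimes N_{l-1}$ be the span of the elements $y\otimes y^{l-1}\nu$ with $y\in T$ and $\nu\in N'$. Then for every $a\ge1$,*
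$$\operatorname{rank}\psi\le\dim N_0/N'+\sum_{l=1}^a\operatorname{codim}Y_l+\dim T\cdot\dim M_{a-1}.$$

*Proof.* Let $Z_l\subset Z$ consist of the elements whose image in $T\otimes M_{-1}$ is killed by $1\otimes x^l$. Then $Z_0=x\otimes N_0$, so $\dim\psi(Z_0)=\dim N_0/N'$. The quotient $Z/Z_a$ embeds in $T\otimes M_{a-1}$. For $l\ge1$, the map $1\otimes x^{l-1}$ embeds $Z_l/Z_{l-1}$ in $T\otimes N_{l-1}$. It therefore suffices to show that the image of $Z_l\cap\ker\psi$ under this map contains $Y_l$.

Extend $\psi$ linearly to $L\otimes M_{-1}$. Then $N'$ is the kernel of the map $\nu\mapsto(x\nu,\psi(x\otimes\nu))$ on $M_{-1}$. This map depends linearly on $x$ and has constant rank near a general $x$, so its kernels form a vector bundle there. Given $\nu\in N'$ and $y\in L$, we can thus find a power series $\nu(\tau)=\sum\nu_l\tau^l$ with $\nu_0=\nu$ and
$$(x+\tau y)\,\nu(\tau)=0,\qquad\psi\big((x+\tau y)\otimes\nu(\tau)\big)=0.$$
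Comparing coefficients gives $x\nu_l=-y\nu_{l-1}$ and
$$z_l:=x\otimes\nu_l+y\otimes\nu_{l-1}\in Z\cap\ker\psi .$$
The element $x^{l-1}\nu_{l-1}=(-y)^{l-1}\nu$ is killed by $x$. So $z_l\in Z_l$, and its image in $T\otimes N_{l-1}$ is $\pm y\otimes y^{l-1}\nu$. $\blacksquare$

We combine the two lemmas in the following situation. Let $\Lambda\subset\mathbb P^n$ be a linear subspace of dimension $m+1\ge1$, let $F$ be a vector bundle on $\Lambda$, and let $q\ge1$. Put $L=H^0(\mathcal O_{\mathbb P^n}(1))$. For a hyperplane $H=\{x=0\}$, the inclusion $\Omega\to L\otimes\mathcal O(-1)$ of the Euler sequence defines a subspace
$$J_H=\ker\big(H^q(F\otimes\Omega)\to(L/kx)\otimes H^q(F(-1))\big).$$

**Proposition 2.3** *Let $\varphi:H^q(F\otimes\Omega)\to Q$ be a linear map, let $H$ be a general hyperplane, and set $G=F|_{\Lambda\cap H}$ and $\rho=\dim\varphi(J_H)$. Let $t_0,\dots,t_m$ be as in Lemma 2.1. Suppose that $\theta\ge2n\max(1,t_m)$ and $\eta\ge0$ satisfy*
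$$h^{q-1+j}(G(-t))\le\eta\,\theta^{-j}\qquad\text{for }1\le j\le m,\ \ t\le t_j+1.$$
*Then for every $a\ge1$, with $b=\prod_{j=1}^m(1+a/t_j)$,*
$$\operatorname{rank}\varphi\le(n+2)ab\,\rho+3n^2ab\,\eta+n\,h^q(F(a-1)).$$

*Proof.* Take $M=\bigoplus_lH^q(F(l))$. The Euler sequence gives a surjection $H^q(F\otimes\Omega)\to Z$, say with kernel $J$, and $J_H$ is the preimage of $x\otimes N_0$. Apply Lemma 2.2 to the induced map $\psi:Z\to Q/\varphi(J)$. Since $\rho=\dim\varphi(J)+\dim N_0/N'$, we get
$$\operatorname{rank}\varphi\le\rho+\sum_{l=1}^a\operatorname{codim}Y_l+n\,h^q(F(a-1)). \tag{2}$$

The connecting maps $\widetilde N_l:=H^{q-1}(G(l))\to N_l$ form a surjection of $\operatorname{Sym}(T)$-modules. Here $T$ acts on $\widetilde N$ through its surjection onto the linear forms on $\Lambda\cap H=\mathbb P^m$. Let $\widetilde N'\subset\widetilde N_0$ be the preimage of $N'$; it has codimension at most $\rho$. Define $\widetilde Y_l\subset T\otimes\widetilde N_{l-1}$ from $\widetilde N'$ as in Lemma 2.2, so that $\operatorname{codim}Y_l\le\operatorname{codim}\widetilde Y_l$.

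Choose a basis $y_1,\dots,y_n$ of $T$. The $l$-th powers span $\operatorname{Sym}^lT$, so $\widetilde Y_l$ is spanned by the elements
$$df\cdot\nu=\sum_iy_i\otimes\frac{\partial f}{\partial y_i}\nu,\qquad f\in\operatorname{Sym}^lT,\quad\nu\in\widetilde N'.$$
We bound its codimension by examining the image and the kernel of the multiplication map $\mu:T\otimes\widetilde N_{l-1}\to\widetilde N_l$.

By Euler's formula, $\mu(\widetilde Y_l)=\operatorname{Sym}^lT\cdot\widetilde N'$. Since $\sum_{j\ge1}(mt_m/\theta)^j\le1$, Lemma 2.1 shows that this subspace has codimension at most $b(\rho+\eta)$.

The kernel of $\mu$ is the image of $H^{q-1}(G\otimes\mathcal M(l-1))$, where $\mathcal M=\ker(T\otimes\mathcal O\to\mathcal O(1))$ on $\mathbb P^m$. Let $M'\subset H^{q-1}(G\otimes\mathcal M)$ be the preimage of $T\otimes\widetilde N'$; it has codimension at most $n\rho$. An element of $M'$ maps to some $\sum y_i\otimes\nu_i$ with $\nu_i\in\widetilde N'$ and $\sum y_i\nu_i=0$. For $g\in\operatorname{Sym}^{l-1}T$ the Leibniz rule then gives
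$$\sum_id(y_ig)\cdot\nu_i=\sum_iy_i\otimes g\nu_i .$$
Hence $\widetilde Y_l$ contains the image of $\operatorname{Sym}^{l-1}T\cdot M'$.

The Koszul resolution of $\mathcal M$ has terms $\wedge^{i+2}T\otimes\mathcal O(-1-i)$, $i\ge0$. Since $t_j+i\le t_{j+i}$, it gives
$$h^{q-1+j}(G\otimes\mathcal M(-t_j))\le\sum_{i=0}^{m-j}n^{i+2}\,h^{q-1+j+i}(G(-t_j-1-i))\le2n^2\eta\,\theta^{-j}.$$
By Lemma 2.1, $\operatorname{Sym}^{l-1}T\cdot M'$ has codimension at most $b(n\rho+2n^2\eta)$.

Altogether $\operatorname{codim}Y_l\le b\big((n+1)\rho+3n^2\eta\big)$, and the result follows from (2). $\blacksquare$

## 3 The bundles $\mathcal S^p_A$

Let $A$ be a finite set of hyperplanes in $\mathbb P^n$ with normal crossings. We define
$$\mathcal S^p_A\subset\operatorname{Sym}^p\Omega\otimes\mathcal O\Big(\sum_{H\in A}H\Big)$$
to be the sheaf of those $\sigma$ such that, for each $H\in A$ with local equation $z$, the differential $z\sigma$ pulls back to zero on $H$. In local coordinates $z_1,\dots,z_n$ in which $A$ is given by $z_1\cdots z_c=0$, this sheaf is free on the basis
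$$dz^\alpha\Big/\prod_{i\le c,\ \alpha_i\ge1}z_i,\qquad|\alpha|=p. \tag{3}$$
Thus $\mathcal S^0_A=\mathcal O$ and $\mathcal S^1_A=\Omega(\log A)$. In general $\mathcal S^p_A$ consists of the sections of $\operatorname{Sym}^p\Omega(\log A)$ whose poles are simple. For $H\in A$ we write $A^H$ for the arrangement cut on $H$ by the other hyperplanes.

**Lemma 3.1** *Let $p\ge1$.*

*a) If $H\notin A$ and $A\cup\{H\}$ has normal crossings, then the multiplication $\mathcal S^{p-1}_A\otimes\Omega\to\mathcal S^p_A$ extends to a map $\mathcal S^{p-1}_A\otimes\Omega(\log H)\to\mathcal S^p_{A\cup\{H\}}$, and there is an exact sequence*
$$0\to\mathcal S^p_A\to\mathcal S^p_{A\cup\{H\}}\to\mathcal S^{p-1}_A\otimes\mathcal O_H\to0 .$$

*b) There is an exact sequence*
$$0\to\mathcal S^{p-1}_A\otimes\Omega\to\mathcal T\to\bigoplus_{H\in A}\mathcal S^{p-1}_{A^H}\to0$$
*such that the multiplication extends to a split surjection $\mathcal T\to\mathcal S^p_A$.*

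*c) These sequences remain exact on a linear subspace $\Lambda$ transverse to the arrangements involved. For such a subspace, $H^q(\Lambda,\mathcal S^p_A(l))=0$ for $q\ge1$ and $l\ge2p-1$. This vanishing also holds for $p=0$.*

*Proof.* a) The extension exists by (3). Since $\Omega(\log H)/\Omega=\mathcal O_H$, it induces a map from $\mathcal S^{p-1}_A\otimes\mathcal O_H$ to $\mathcal S^p_{A\cup\{H\}}/\mathcal S^p_A$. If $H=\{z_1=0\}$, the target is a free $\mathcal O_H$-module on the basis elements with $\alpha_1\ge1$. The map is multiplication by $dz_1/z_1$, so it is an isomorphism.

b) Define $\mathcal T$ by the same condition as $\mathcal S^p_A$, with $\operatorname{Sym}^{p-1}\Omega\otimes\Omega$ in place of $\operatorname{Sym}^p\Omega$. The natural maps
$$\operatorname{Sym}^p\Omega\to\operatorname{Sym}^{p-1}\Omega\otimes\Omega\to\operatorname{Sym}^p\Omega$$
commute with pullback, and their composite is multiplication by $p$. This gives the split surjection.

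Let $\sigma$ be a local section of $\mathcal T$, and let $H=\{z=0\}$ belong to $A$. Restrict $z\sigma$ to $H$ and pull back its first factor. The result has the form $\sigma'\otimes dz$, where $\sigma'$ does not depend on the choice of $z$. We take $\sigma\mapsto\sigma'$ as the $H$-component of the right-hand map.

The local basis of $\mathcal T$ analogous to (3) differs from that of $\mathcal S^{p-1}_A\otimes\Omega$ only at the elements $dz^\alpha\otimes dz_i$ with $i\le c$ and $\alpha_i=0$. These acquire one more denominator $z_i$, and they map to the basis of $\mathcal S^{p-1}_{A^H}$ for $H=\{z_i=0\}$. This proves exactness.

c) The quotients are sums of vector bundles on hyperplanes not containing $\Lambda$, so restriction is exact. The bundle $\Omega|_\Lambda$ is the sum of $\Omega_\Lambda$ and copies of $\mathcal O(-1)$, hence $2$-regular. Its $p$-th tensor power is then $2p$-regular (Lazarsfeld [2004, Proposition 1.8.9]), and so is the summand $\operatorname{Sym}^p\Omega|_\Lambda$. This proves the vanishing for $A=\emptyset$. The case $p=0$ is clear, and the general case follows from a) by induction on $|A|$. $\blacksquare$

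**Theorem 3.2** *Let $s\ge2$ and $0<\varepsilon\le1$, and set $B=1200\exp(4/\varepsilon)\,s^{3+\varepsilon}$. If $A$ is a general set of $\gamma\ge2$ hyperplanes in $\mathbb P^s$ and $\gamma/\log\gamma>28Bs$, then*
$$H^q(\mathbb P^s,\mathcal S^s_A(-2))=0\qquad\text{for all }q\ge1 .$$

The induction needs a range of twists that widens as the dimension drops and as $q$ grows. For $q\ge1$ set $g_q=\lceil q^\varepsilon\rceil$ and $u_q=g_1+\dots+g_q$, and let $u_0=0$. We have
$$g_q\le2q^\varepsilon,\qquad q^{1+\varepsilon}/2\le u_q\le qg_q\le q^2 .$$
For $0\le d\le s$ put
$$e_q(d)=(6s-2d)\,u_q-2s,\qquad\theta=48s^4,$$
and define
$$c_d(\gamma)=\max\ \theta^q\,h^q(\Lambda,\mathcal S^d_A(-e)).$$
The maximum is over $d\le n\le s$, $q\ge1$ and $e\le e_q(d)$. Here $A$ is a general set of $\gamma$ hyperplanes in $\mathbb P^n$, and $\Lambda\subset\mathbb P^n$ is a general linear subspace of dimension $d$. By Lemma 3.1 c) only the twists $e>-2s$ contribute, so finitely many cohomology groups are involved. We have $c_0(\gamma)=0$, and we set $c_d(-1)=0$.

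**Lemma 3.3** *For $1\le d\le s$ and $\gamma\ge0$,*
$$c_d(\gamma+1)\le\Big(1-\frac1B\Big)c_d(\gamma)+(\gamma+1+2\theta^2)\,c',$$
*where $c'=\max\{c_{d-1}(\gamma),c_{d-1}(\gamma-1)\}$.*

*Proof.* Fix $n$, $1\le q\le d$ and $e\le e_q(d)$. Choose $(A,\Lambda)$ general, and then a general hyperplane $H=\{x=0\}$. Set
$$F=\mathcal S^{d-1}_A(-e)|_\Lambda,\qquad G=F|_{\Lambda\cap H},\qquad Q=H^q(\Lambda,\mathcal S^d_A(-e)),$$
and let $\varphi:H^q(F\otimes\Omega)\to Q$ be induced by multiplication. Since $e\le e_q(d-1)$, Lemma 3.1 b) gives
$$\dim Q\le\operatorname{rank}\varphi+\gamma\,\theta^{-q}c'. \tag{4}$$

The inclusion $\Omega\to\Omega(\log H)$ factors through $(L/kx)\otimes\mathcal O(-1)$, by the map $y\mapsto dy-y\,dx/x$. Hence $\varphi(J_H)$ maps to zero in $H^q(\Lambda,\mathcal S^d_{A\cup\{H\}}(-e))$. With $\rho=\dim\varphi(J_H)$, Lemma 3.1 a) gives
$$h^q(\Lambda,\mathcal S^d_{A\cup\{H\}}(-e))\le\dim Q-\rho+\theta^{-q}c'. \tag{5}$$

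To bound $\rho$ from below we apply Proposition 2.3 with $m=d-1$. Put $D=6s-2d$, and take
$$a=Dg_q,\qquad t_j=u_q+D(u_{q+j-1}-u_q)\quad(1\le j\le m),\qquad\eta=\theta^{1-q}c'.$$
The successive differences $u_q,Dg_{q+1},Dg_{q+2},\dots$ are nondecreasing. Also $t_m\le Du_{2s}\le24s^3$, so $\theta\ge2n\max(1,t_m)$. Finally,
$$e+t_j+1\le Du_{q+j-1}+u_q+1-2s\le e_{q-1+j}(d-1).$$
Thus the hypothesis on $h^{q-1+j}(G(-t))$ holds by the definition of $c_{d-1}(\gamma)$.

Next we show that $h^q(F(a-1))\le\theta\eta$. Note that $e-a\le e_{q-1}(d)$. If $q=1$, then $a-1-e\ge2s-1$, and the group vanishes by Lemma 3.1 c). If $q\ge2$, the sequences $0\to F(l-1)\to F(l)\to G(l)\to0$ give
$$h^q(F(a-1))\le\sum_{l\ge a}h^{q-1}(G(l)).$$
Each term is at most $\eta$, and vanishes unless $-2s<e-l\le e_{q-1}(d)$. There are at most $Du_{q-1}\le\theta$ such terms.

It remains to estimate $ab$. We have $a\le12s^{1+\varepsilon}$ and
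$$b\le\Big(1+\frac{Dg_q}{u_q}\Big)\prod_{j\ge1}\Big(1+\frac{g_q}{u_{q+j}-u_q}\Big).$$
The first factor is at most $25s/q$. The factors with $j\le q$ are at most $1+1/j$, so their product is at most $q+1\le2q$. For $j>q$ we use $u_{q+j}-u_q\ge u_j$, which bounds the product of the remaining factors by
$$\exp\Big(\sum_{j>q}4q^\varepsilon j^{-1-\varepsilon}\Big)\le\exp(4/\varepsilon).$$
Hence $b\le50s\exp(4/\varepsilon)$, and $(n+2)ab\le B$.

Proposition 2.3 now gives $\operatorname{rank}\varphi\le B\rho+3nB\eta+n\theta\eta$, so that
$$\rho\ge\frac{\operatorname{rank}\varphi}B-2\theta\eta .$$
Substituting this and (4) into (5), and multiplying by $\theta^q$, proves the lemma. $\blacksquare$

*Proof of Theorem 3.2.* For $A=\emptyset$ we use the exact sequence
$$0\to\operatorname{Sym}^d\Omega\to\operatorname{Sym}^dL\otimes\mathcal O(-d)\to\operatorname{Sym}^{d-1}L\otimes\mathcal O(1-d)\to0. \tag{6}$$
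The twists contributing to $c_d(0)$ satisfy $|e|+d+1\le\theta$. Thus the cohomology groups of the line bundles that occur have dimension at most $\theta^s$, as do the two symmetric powers of $L$. It follows that $c_d(0)\le2\theta^{3s}\le\theta^{4s}$.

Set $\lambda=1-1/(2B)$ and $P(\gamma)=4B(\gamma+2\theta^2)$. We claim that
$$c_d(\gamma)\le\theta^{4s}P(\gamma)^d\lambda^\gamma$$
for all $d$ and all $\gamma\ge0$. This holds for $\gamma=0$. If it holds up to $\gamma$, then Lemma 3.3 gives
$$c_d(\gamma+1)\le\theta^{4s}P(\gamma+1)^d\lambda^\gamma\Big(1-\frac1B+\frac1{4B\lambda}\Big),$$
and the last factor is at most $\lambda$. This proves the claim.

Under the hypothesis of the theorem we have $\gamma\ge B$, so $\theta\le\gamma^2$ and $P(\gamma)\le\gamma^6$. Therefore
$$c_s(\gamma)\le\gamma^{14s}\exp\big(-\gamma/(2B)\big)<1 .$$
Since $c_s(\gamma)$ is an integer, it is zero. As $2\le e_q(s)$ for every $q\ge1$, the theorem follows. $\blacksquare$

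## 4 Validity of the Minimal Resolution Conjecture

Let $\Gamma\subset\mathbb P^r$ be a general set of $\gamma=r+s+2$ points, with $2\le s\le r$. Choosing coordinate vectors for the points embeds the space $V$ of linear forms in $k^\gamma$. The Gale transform is given by $W=V^\perp$, a general subspace of dimension $s+1$.

We use the description of the canonical module $\omega_\Gamma$ in Eisenbud-Popescu [1999, Corollary 1.3]. Its components of degrees $-1$ and $0$ are
$$W\qquad\text{and}\qquad\omega_0=\Big\{c\in k^\gamma\ \Big|\ \sum c_i=0\Big\},$$
and $V$ acts by coordinatewise multiplication. The lower components vanish, because $\Gamma$ imposes independent conditions on quadrics.

Write $x_i$ for the $i$-th coordinate function and $\iota_i$ for contraction with it. For any two orthogonal subspaces $V,W\subset k^\gamma$ set
$$K_p(V,W)=\{\alpha\in\wedge^pV\otimes W\mid(\iota_i\otimes x_i)\alpha=0\text{ for all }i\}.$$
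The resolutions of $\omega_\Gamma$ and $S/I_\Gamma$ are dual. Computing the Tor of $\omega_\Gamma$ by the Koszul complex therefore gives
$$\beta_{r-p,r-p+2}=\dim K_p(V,W). \tag{7}$$

Let $\mathbb P^s$ be the space of lines in $W$, and let $A$ consist of the hyperplanes $x_i=0$. This is a general arrangement.

**Proposition 4.1** *We have $\beta_{r-s,r-s+2}=h^0(\mathcal S^s_A(-2))$ and*
$$\beta_{r-s,r-s+2}-\beta_{r-s+1,r-s+2}=\chi(\mathcal S^s_A(-2)).$$

*Proof.* Put $E=\Omega(\log A)$. The space of linear relations among the forms $x_i|_W$ is $V$. By Dolgachev-Kapranov [1993, §3] there is an exact sequence
$$0\to V\otimes\mathcal O(-1)\to\omega_0\otimes\mathcal O\to E\to0,$$
whose first map is the multiplication $V\otimes W\to\omega_0$. Hence $\operatorname{Sym}^sE\otimes\mathcal O(-2)$ has a resolution with terms
$$\wedge^iV\otimes\operatorname{Sym}^{s-i}\omega_0\otimes\mathcal O(-i-2),\qquad0\le i\le s.$$
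Only the terms $i=s$ and $i=s-1$ have cohomology, and it lies in degree $s$. The map between these two groups is the Koszul map $\wedge^sV\otimes W\to\wedge^{s-1}V\otimes\omega_0$. Thus
$$H^0(\operatorname{Sym}^sE\otimes\mathcal O(-2))\cong K_s(V,W).$$

For the first assertion we must show that each such section $\sigma$ has simple poles. Suppose that $\sigma$ has a pole of order $\mu\ge2$ along $H=\{x_i=0\}$, and let $E'=\Omega(\log(A\setminus\{H\}))$. Then $x_i^\mu\sigma$ restricts to a nonzero section of $\operatorname{Sym}^sE'\otimes\mathcal O_H(\mu-2)$. If $z$ is a local equation of $H$, only the terms of $\sigma$ divisible by $(dz/z)^\mu$ contribute to this restriction. So it is divisible by the $\mu$-th power of the conormal bundle $\mathcal O_H(-1)\subset E'|_H$.

We obtain a nonzero section of $\operatorname{Sym}^{s-\mu}E'\otimes\mathcal O_H(-2)$. But this bundle has a resolution of length at most $s-2$ by sums of negative line bundles on $H\cong\mathbb P^{s-1}$, so it has no nonzero sections. This contradiction, together with (7), proves the first assertion.

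For the second, repeated use of Lemma 3.1 a), followed by (6), gives
$$\begin{aligned}
\chi(\mathcal S^s_A(-2))&=\sum_{p=0}^s\binom\gamma{s-p}\,\chi\big(\mathbb P^p,\operatorname{Sym}^p\Omega\otimes\mathcal O(-2)\big)\\
&=\sum_{p=0}^s\binom\gamma{s-p}(-1)^p\left[(p+1)\binom{s+p}p-\binom{s+p-1}{p-1}\right].
\end{aligned}$$
This is the coefficient of $z^s$ in $(1+z)^\gamma(1+z)^{-s-2}\big(1-(s-1)z+z^2\big)$, namely
$$\binom rs-(s-1)\binom r{s-1}+\binom r{s-2}.$$
On the other hand, $S/I_\Gamma$ has regularity $2$ and Hilbert series $\big(1+rz+(s+1)z^2\big)/(1-z)$, so
$$\beta_{r-s,r-s+2}-\beta_{r-s+1,r-s+2}=(s+1)\binom rs-r\binom r{s-1}+\binom r{s-2}.$$
The two expressions agree because $s\binom rs=(r-s+1)\binom r{s-1}$. $\blacksquare$

*Proof of Theorem 1.1.* The hypothesis implies $s\le r$. Take $\varepsilon=\min(1,2/\sqrt{\log s})$ in Theorem 3.2. Then $\exp(4/\varepsilon)s^\varepsilon\le4\exp(4\sqrt{\log s})$ for all $s\ge2$, and hence
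$$28Bs<10^6s^4\exp\big(4\sqrt{\log s}\,\big).$$
So $\mathcal S^s_A(-2)$ has no higher cohomology, and Proposition 4.1 gives $\beta_{r-s+1,r-s+2}=0$. The linear strand of a minimal resolution cannot resume once it has stopped. Thus $\beta_{i,i+1}=0$ for all $i>r-s$.

Now write $\alpha\in K_p(V,W)$ as $\sum_I\mathbf e_I\otimes w_I$, using the standard basis of $\wedge^pk^\gamma$. The defining equations say that $x_i(w_I)=0$ for $i\in I$. No nonzero vector of $W$ has $s+1$ vanishing coordinates, so $K_p(V,W)=0$ for $p>s$. By (7), $\beta_{i,i+2}=0$ for $i<r-s$.

The numbers $\beta_{i,i+1}$ therefore occur only in degrees at most $r-s+1$, and the numbers $\beta_{i,i+2}$ only in degrees at least $r-s+2$. This is the Minimal Resolution Conjecture. The last assertion of the theorem follows from the first and the known cases $\gamma\le r+4$. $\blacksquare$

We finish with the upper end of the range (1). Like Eisenbud and Popescu [1999], we specialize the points to a curve. We take it to be elliptic in order to have a semistable kernel bundle; compare Farkas-Larson [2022].

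**Theorem 4.2** *Let $\Gamma\subset\mathbb P^r$ be a general set of $\gamma=r+s+2$ points, with $3\le s\le r$. If $\gamma\ge r+2\sqrt{r+2}$, then $\beta_{r-s,r-s+2}=0$.*

*Proof.* Put $d=\lceil s/2\rceil\ge2$ and $t=s-d$. The hypothesis gives
$$(d+1)(t+1)=\lfloor(s+2)^2/4\rfloor>r+1. \tag{8}$$
For a set $I$ of $t$ indices, let $V_I,W_I\subset k^{\gamma-t}$ be the subspaces of $V,W$ on which the coordinates in $I$ vanish. If $0\ne\alpha\in K_s(V,W)$, then for some $I$ the contraction $\big(\prod_{i\in I}\iota_i\big)\alpha$ is a nonzero element of $K_d(V_I,W_I)$.

The pair $(V_I,W_I)$ is general in the flag variety of orthogonal pairs $(V',W')$ of dimensions $r+1-t$ and $d+1$ in $k^{\gamma-t}$. Indeed, every such pair arises: take for $V$ the sum of $V'$ and the graph of an isomorphism from $k^I$ to a complement of $V'$ in $(W')^\perp$. By semicontinuity it suffices to find one pair with $K_d(V',W')=0$.

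Let $X$ be an elliptic curve, and let $G$ be a semistable bundle on $X$ of rank $r-t$ and degree $r+1$; such a bundle exists by Atiyah [1957]. Its slope exceeds $1$, so it is globally generated, and $r-t+1$ general sections generate it. Dualizing gives
$$0\to G^*\to V'\otimes\mathcal O_X\to\mathcal L\to0,\qquad\mathcal L=\det G,$$
where $V'\subset H^0(\mathcal L)$ because $H^0(G^*)=0$.

Choose a line bundle $\mathcal B$ of degree $d+1$ and a reduced divisor $\Delta\in|\mathcal L\otimes\mathcal B|$; it has degree $\gamma-t$. Evaluation on $\Delta$ embeds $V'$ and $W'=H^0(\mathcal B)$ in $k^{\gamma-t}$. Since $\mathcal L\otimes\mathcal B\cong\omega_X(\Delta)$, the residue theorem makes them orthogonal for suitable trivializations.

The exterior powers of $G^*$ are semistable in characteristic zero. Consider the sequence
$$0\to\wedge^dG^*\otimes\mathcal B\to\wedge^dV'\otimes\mathcal B\to\wedge^{d-1}G^*\otimes\mathcal L\otimes\mathcal B\to0.$$
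An element of $K_d(V',W')$ is a section of the middle term whose image vanishes on $\Delta$. That image is then a section of $\wedge^{d-1}G^*$, which has negative slope, so it is zero. Hence $K_d(V',W')\subset H^0(\wedge^dG^*\otimes\mathcal B)$. The slope of this last bundle is
$$d+1-\frac{d(r+1)}{r-t},$$
which is negative by (8). Therefore $K_d(V',W')=0$. $\blacksquare$
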